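\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\F{\mathfrak F}
\def\I{\mathfrak I}
\def\LL{\mathcal L}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\dist{\operatorname{dist}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Optimal constants in the stability of the Riesz potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two strong forms of the stability of the ball as maximizer of the Riesz energy of order $\alpha$ in $\R^N$. For all $0<\alpha<N$, the deficit controls a weighted asymmetry, with the best possible constant. The deficit controls the squared $\dot H^{-\alpha/2}$ distance from balls if and only if $\alpha>1$, and the best constant is then comparable to $(\alpha-1)/N$. For $1<\alpha\leq\alpha_0$, with $\alpha_0>1$ independent of $N$, this constant is exactly $2(\alpha-1)/(N+2-\alpha)$. The same formula fails for every $\alpha>2$.
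\end{abstract}

\maketitle

\section{Introduction}

By the \emph{Riesz inequality} \cite[Theorem~3.7]{LL}, if $K\geq0$ is radially decreasing, then $\int_E\int_EK(x-x')\,dx\,dx'$ does not decrease when $E$ is replaced by a ball of the same volume. Let $N\geq2$ and $0<\alpha<N$, and set
\[
\I(f,g)=\int_{\R^N}\int_{\R^N}\frac{f(x)g(x')}{|x-x'|^{N-\alpha}}\,dx\,dx'\,,\qquad \F(f)=\I(f,f)\,,
\]
where sets are identified with their characteristic functions. Let $B_z$ be the unit ball centered at $z$, and $B=B_0$. If $|E|=|B|=\omega_N$, the \emph{deficit} $D(E)=\F(B)-\F(E)$ is then nonnegative. Fusco and Pratelli \cite{FP} proved that, for $1<\alpha<N$,
\begin{equation}\label{FP}
\delta(E):=\inf_{z}|E\Delta B_z|\leq C(N,\alpha)\sqrt{D(E)}\,.
\end{equation}
The exponent is sharp. However, the constant is not explicit, and $\delta(E)$ does not see how far from the sphere the misplaced mass lies. Our first result takes this distance into account and identifies the best constant.

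\begin{main}[Weighted asymmetry]\label{A}
There is an absolute constant $C_0>0$ such that, for all $N\geq2$, all $0<\alpha<N$ and every measurable $E\subseteq\R^N$ with $|E|=\omega_N$,
\begin{equation}\label{estA}
D(E)\geq\frac{\alpha(N-\alpha)\,\F(B)}{N\omega_N}\ \inf_{z}\int_{E\Delta B_z}\frac{\dist(x,\partial B_z)}{1+C_0N\dist(x,\partial B_z)}\,dx\,.
\end{equation}
For every $N$ and $\alpha$, the inequality is false with any larger constant in front of the infimum, whatever the value of $C_0$.
\end{main}

For $s\leq 1$, the points within distance $s/N$ of $\partial B$ have volume at most $Cs\,\omega_N$. Hence \eqref{estA} contains \eqref{FP}, in the form $D(E)/\F(B)\geq c\,\alpha(N-\alpha)N^{-2}(\delta(E)/\omega_N)^2$ with $c>0$ absolute.

The quadratic form $\F$ is a multiple of the squared norm of $\dot H^{-\alpha/2}$. The distance intrinsic to the problem, in the sense of Bianchi and Egnell \cite{BE}, is therefore
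\[
\beta(E)=\inf_z\sqrt{\F(\chi_E-\chi_{B_z})}\,.
\]

\begin{main}[Energy distance]\label{B}
Let $\gamma=\gamma(N,\alpha)$ be the largest constant such that
\begin{equation}\label{estB}
D(E)\geq\gamma\,\beta(E)^2\qquad\text{whenever }|E|=\omega_N\,,
\end{equation}
and let $\gamma_*=\dfrac{2(\alpha-1)}{N+2-\alpha}$. There are absolute constants $\alpha_0\in(1,2)$ and $c_0>0$ such that the following holds for every $N\geq2$.
\begin{enumerate}
\item[(i)] If $0<\alpha\leq1$, then $\gamma=0$.
\item[(ii)] If $1<\alpha\leq\alpha_0$, then $\gamma=\gamma_*$.
\item[(iii)] If $1<\alpha<N$, then
\[
c_0\min\{1,\gamma_*\}\leq\gamma\leq\min\{1,\gamma_*\}\,,\qquad \liminf_{\delta(E)\to0}\frac{D(E)}{\beta(E)^2}=\gamma_*\,.
\]
\item[(iv)] If $2<\alpha<N$, or if $(N,\alpha)=(3,2)$, then $\gamma<\gamma_*$.
\end{enumerate}
\end{main}

The constants $C_0$, $c_0$ and $\alpha_0$ are computable, but our values are poor; in particular, our $\alpha_0$ is very close to $1$. Part (iv) shows that (ii) cannot extend to the whole range. We do not determine the exact value of $\gamma$ for $\alpha>\alpha_0$.

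Estimate \eqref{FP} was first proved for $N=3$, $\alpha=2$ by Burchard and Chambers \cite{BC}, who later treated $1<\alpha<N$ independently \cite{BC2}. Frank and Lieb \cite{FL} obtained it for all $0<\alpha<N$ from a theorem of Christ \cite{C}. An inequality like \eqref{estB} for general densities was conjectured by Guo, see \cite{YY} and \cite[Section~1]{BC2}. For the Newtonian kernel, Yan and Yao \cite{YY} disproved this conjecture when $N\geq 3$. They also proved a version of it which, for sets, gives \eqref{estB} with a constant that degenerates as the diameter of $E$ grows. None of these works identifies a best constant. The value $\gamma_*$ is the one predicted by the second variation at the ball, which is analyzed in \cite{FP,BC2}. For the Sobolev inequality in dimension at least $3$, K\"onig \cite{K} showed by a third order expansion that the corresponding prediction is not the best constant. We use his idea in (iv), while (ii) shows the opposite behaviour.

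Our proof is based on a quantity $J(E)$, the interaction between the points of $E$ and the points of the complement that are closer to the origin. It is an analogue of the oscillation indices of \cite{FJ,CMR}, and it is superadditive over concentric shells. In a thin shell around $\partial B$ we estimate it with spherical harmonics, in the spirit of Fuglede \cite{F}, but without assuming that $\partial E$ is a graph. Outside this shell we move the set along the rays and apply the Riesz inequality to the new set. From Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} we take two ideas: cutting a perturbation at several heights to get dimension-free bounds, and passing from a local to a global estimate along a continuous rearrangement.

\section{Reduction to a thin shell}

From now on $\I$, $\F$, $D$ and $\beta^2$ are divided by the energy of $B$, so that $\F(B)=1$, and $m$ is the Lebesgue measure divided by $\omega_N$. The Riesz inequality then reads $\F(G)\leq m(G)^{1+\alpha/N}$. We call $E$ \emph{admissible} if it is bounded and measurable, with $m(E)=1$. All the quantities in Theorems~\ref{A} and~\ref{B} are continuous in $L^1$, so it is enough to consider admissible sets. The letters $c$ and $C$ denote positive \emph{absolute} constants. We put
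\[
\lambda=N-\alpha\,,\quad a=\frac\alpha N\,,\quad b=\frac\lambda N\,,\quad \sigma=\frac{N+\alpha}2\,,\quad q=\frac{\lambda}{2\sigma}\,,\quad p=1+q\,,\quad\theta=\frac{4(\alpha-1)}{N+\alpha}\,.
\]
Thus $p=2/(1+a)$, $1-q=pa$ and $b/2\leq q\leq b$. For $x\in\R^N$ we write
\[
x=r\zeta\ \text{ with }\zeta\in\S^{N-1}\,,\qquad u=r^\sigma\,,\qquad y=u-1\,,
\]
and we set $S_\eps=\{|y|<\eps\}$. The potential $\psi$ of the ball is the decreasing function such that $\I(G,B)=\int_G\psi(r)\,dm$ for all $G$. Finally,
\[
w=|\psi(r)-\psi(1)|\,,\qquad L(G)=\int_Gw\,dm\,.
\]
This section proves the following estimate, on which both theorems rest.

\begin{prop}\label{key}
There are absolute constants $\eps\in(0,1/16)$ and $c_2,C_2>0$ with the following property. For every admissible $E$, either $D(E)\geq c_2ab$ or, after a translation of $E$, the set $A=E\Delta B$ satisfies
\begin{equation}\label{keyest}
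D(E)\geq a\lambda\int_{A\cap S_\eps}\frac{|r-1|}{1+C_2N|r-1|}\,dm+c_2a\big(b\,m(A\setminus S_\eps)+L(A\setminus S_\eps)\big)\,.
\end{equation}
\end{prop}

\subsection{Notation and preliminary estimates}

Let $d\zeta$ be the uniform probability measure on $\S^{N-1}$, and $d\nu=du\,d\zeta$. Then $u^q=r^{\lambda/2}$ and $dm=pu^q\,d\nu$. For $|y|\leq1/2$ we have, uniformly in $N$ and $\alpha$,
\begin{equation}\label{conv}
\tfrac23|y|\leq N|r-1|\leq4|y|\,,\qquad a\lambda|r-1|\,dm=2q(1-q)|y|\big(1+O(|y|)\big)\,d\nu\,.
\end{equation}
Let $c_*|x-x'|^{-\lambda}$ be the kernel of $\I$ with respect to $m$, where $c_*=c_*(N,\alpha)$. Since $c_*/a=\psi(0)\geq\int_B\psi\,dm=1$, we have $c_*\geq a$. The kernel of $\I$ with respect to $\nu$ is
\[
k_\xi(t)=p^2c_*(\xi+2-2t)^{-\lambda/2}\,,\qquad t=\zeta\cdot\zeta'\,,\quad \xi=\frac{(r-r')^2}{rr'}\,.
\]
Both $k_\xi$ and $\Lambda(u,u')=\int k_\xi\,d\zeta'$ depend on $u,u'$ only through $|\log(u/u')|$, and they are decreasing in this variable. By scaling, $1=\F(B)=2\psi(1)\int_Br^\alpha\,dm=p\,\psi(1)$. Therefore
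\begin{equation}\label{Lambda}
\psi(1)=\frac1p=\frac{1+a}2\,,\qquad pu^q\psi(r)=\int_0^1\Lambda(u,u')\,du'\,,\qquad\int_0^u\Lambda(u,u')\,du'=u\,.
\end{equation}

For a kernel $k(t)$ on the sphere, let $\ell_j(k)$ be its eigenvalue on the spherical harmonics of degree $j$, and put
\[
\mu_1(k)=\int k\,(1-t)\,d\zeta'\,,\qquad\mu_2(k)=\frac N{N-1}\int k\,(1-t^2)\,d\zeta'\,.
\]
If $k$ is integrable, the Funk--Hecke formula gives $\mu_j=\ell_0-\ell_j$ for $j=1,2$. For $\xi,s>0$, the kernel $(\xi+2-2t)^{-s}$ is a positive superposition of the kernels $e^{vt}$, $v>0$. The eigenvalues of $e^{vt}$ are proportional to the Bessel functions $I_{j+N/2-1}(v)$, which are positive and decreasing in $j$. So the kernels $(\xi+2-2t)^{-s}$ satisfy
\begin{equation}\label{mono}
\ell_0\geq\ell_1\geq\ell_2\geq\dots\geq0\,.
\end{equation}
For a function $h$ on the sphere, $\bar h$ is its mean, $\Pi h$ is its projection on the linear functions, and $\|h\|$ is its $L^2$ norm. Linear functions satisfy $\|f\|_{L^4}^4\leq3\|f\|^4$, so by duality
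\begin{equation}\label{proj}
\|\Pi h\|^2\leq C\|h\|_{L^{4/3}}^2\leq C\|h\|_{L^1}^{3/2}\qquad\text{if }|h|\leq1\,.
\end{equation}

\begin{lemma}\label{kernel}
\emph{(a)} We have $\mu_1(k_0)=1-q$ and $\mu_2(k_0)=1-q^2$. If $N\sqrt\xi\leq5$, then $\mu_2(k_0-k_\xi)\leq Cab\,N\sqrt\xi$.

\emph{(b)} If $u<u'$, then $\Lambda(u,u')\geq(1-q^2)(u/u')^q$.

\emph{(c)} If $\alpha\leq1$, then $|\psi'(r)|\to\infty$ as $r\to1$. If $\alpha>1$, then $\ell_1(k_0)=q\alpha/(\alpha-1)$ and
\begin{equation}\label{psi'}
\theta|\psi'(r)|=a\lambda\,r^{-\lambda/2}\ \EE\bigg[\Big(1+\frac{(r-1)^2}{4rX}\Big)^{-1-\lambda/2}\bigg]\,,
\end{equation}
where $X$ is a random variable with law ${\rm Beta}\big(\frac{\alpha-1}2,\frac{N+1}2\big)$.
\end{lemma}

\begin{proof}
(a) The divergence theorem gives $\alpha\psi(1)=Np^{-2}\mu_1(k_0)$, so $\mu_1(k_0)=pa=1-q$. Under the probability measure $k_0(1-t)\,d\zeta'/(1-q)$, the variable $Y=(1-t)/2$ has law ${\rm Beta}(\frac{\alpha+1}2,\frac{N-1}2)$. Hence $\mu_2(k_0)=(1-q)\frac{2N}{N-1}\EE[1-Y]=(1-q)p$, and
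\[
\mu_2(k_0-k_\xi)\leq4(1-q)\,\EE\min\Big\{1,\frac{\lambda\xi}{8Y}\Big\}\,.
\]
If $\alpha\geq4/3$, we conclude because $\EE[1/Y]=\frac{N+\alpha-2}{\alpha-1}\leq6N$. Otherwise $b\geq1/3$. Since $Y$ is stochastically larger than a ${\rm Beta}(\frac12,\frac{N-1}2)$ variable, $\PP(Y<s)\leq C\sqrt{Ns}$. The expectation is then at most $C\sqrt{N\lambda\xi}$, which is enough.

(b) With $s=r/r'<1$ we have $\Lambda(u,u')=(u/u')^q\,p^2c_*\int|\zeta'-s\zeta|^{-\lambda}\,d\zeta$. If $\alpha\leq2$, then $|x|^{-\lambda}$ is subharmonic away from $0$, so the integral is at least $1$; moreover $p^2c_*\geq p^2a=1-q^2$. If $\alpha>2$, then $|x|^{-\lambda}$ is superharmonic and the integral decreases in $s$. In this case $\Lambda(u,u')\geq(u/u')^q\Lambda(1,1)$, and $\Lambda(1,1)\geq1$ by \eqref{Lambda}.

(c) Let $\xi=(r-1)^2/r$. The divergence theorem and an integration by parts in $t$ give
\[
-\psi'(r)=\frac N{p^2}\,r^{-\lambda/2}\ell_1(k_\xi)\,,\qquad\ell_1(k_\xi)=\int k_\xi\,t\,d\zeta'=\frac\lambda{N-1}\int\frac{k_\xi\,(1-t^2)}{\xi+2-2t}\,d\zeta'\,.
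\]
For $\xi=0$ the last integral equals $\frac{1-q}2\EE[(1-Y)/Y]$. This is infinite if $\alpha\leq1$, and equals $\frac{(1-q)(N-1)}{2(\alpha-1)}$ if $\alpha>1$. In the second case we get the value of $\ell_1(k_0)$ and $|\psi'(1)|=a\lambda/\theta$. Weighting the law of $Y$ by $(1-Y)/Y$ gives the law of $X$, and \eqref{psi'} follows.
\end{proof}

By \eqref{Lambda} and the monotonicity of $\Lambda$, we have $pu^qw\geq u^q-1$ for $u>1$. For $u<1$, part (b) gives
\begin{equation}\label{inside}
\int_u^1\Lambda(u,u')\,du'\geq p(u^q-u)\,,
\end{equation}
so that $pu^qw\geq q(u^q-u)$. These two bounds, together with \eqref{psi'}, imply
\begin{gather}
pu^qw\geq q(1-q)(|y|-y^2)\,,\qquad w\geq c\,ab\min\{|y|,1\}\,,\label{wlow}\\
\theta w\leq Cab\,|y|\qquad\text{if $\alpha>1$ and $|y|\leq1/2$}\,.\label{wup}
\end{gather}
Note also that $\theta\geq2/5$ whenever $a\geq2/3$.

For admissible $E$ we have $L(E\Delta B)=1-\I(E,B)$. Expanding $\F$ around $B$, as in \cite{BC2}, gives
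\begin{equation}\label{expand}
D(E)=2L(E\Delta B)-\F(\chi_E-\chi_B)\,.
\end{equation}
For a set $G$ with $s=m(G)\leq1$, put $\widetilde G=\chi_G-s\chi_B$. Since $\I(G,B)\geq\frac{1+a}2s-L(G\setminus B)$, we have
\begin{equation}\label{tilde}
\F(\widetilde G)\leq\F(G)-as^2+2sL(G\setminus B)\,.
\end{equation}
The Riesz inequality, with $s^a\leq as+b$ and $s^{-b}-1\leq bs^{-b}\log(1/s)$, yields
\begin{equation}\label{tilde2}
\F(G)-as^2\leq bs\,,\qquad\text{and}\qquad\F(G)-as^2\leq3bs^{4/3}\quad\text{if }a\geq2/3\,.
\end{equation}

For a bounded set $E$ and an interval $I\subseteq(0,\infty)$ we define
\[
J_I(E)=\iint_{\{u,u'\in I,\ u'<u\}}\chi_E(x)\big(1-\chi_E(x')\big)\,k_\xi(t)\,d\nu(x)\,d\nu(x')\,,\qquad J=J_{(0,\infty)}\,.
\]
By \eqref{Lambda}, $J(E)=\int_Eu\,d\nu-\F(E)/2$. Hence the Riesz inequality implies
\begin{equation}\label{rieszJ}
J(E)\geq\int_E\big(u-m(E)^au^q\big)\,d\nu\,.
\end{equation}
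If $E$ is admissible, then $\int_Eu^q\,d\nu=\int_Bu^q\,d\nu$, and so
\begin{equation}\label{DJ}
\tfrac12D(E)=J(E)-\int_{E\Delta B}|u-u^q|\,d\nu\,.
\end{equation}
We will combine \eqref{rieszJ} with the bound
\begin{equation}\label{young}
s^av^q\leq q\,e^{-K(1-q)}v+(1-q)e^K\sqrt s\qquad(0\leq s\leq1,\ v\geq0,\ K>0)\,.
\end{equation}
It follows from Young's inequality, because $s^av^q=(e^{-K(1-q)}v)^q(e^{Kq}s^{1/p})^{1-q}$.

Finally, given $E$ and $0<\eps\leq1/2$, we write $A=E\Delta B$, $I_\eps=(1-\eps,1+\eps)$ and
\begin{gather*}
W_\eps=\int_{A\cap S_\eps}|y|\,d\nu\,,\qquad m_\eps=m(A\setminus S_\eps)\,,\qquad L_\eps=L(A\setminus S_\eps)\,,\\
h_\eps(\zeta)=\int_{I_\eps}(\chi_E-\chi_B)\,du\,.
\end{gather*}

\subsection{Reduction to a small asymmetry}

Let $I=(u_1,u_2)$ with $0<u_1\leq1<u_2<\infty$. For admissible $E$ we set
\[
\phi_I(x)=\int_1^{|x|}\sigma s^{-\lambda/2}\chi_I(s^\sigma)\,ds\,,\qquad\Gamma_I(E)=\min_z\int_{(E-z)\Delta B}|\phi_I|\,dm\,.
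\]
The last integral equals $\int_E\phi_I(x-z)\,dm-\int_B\phi_I\,dm$. This is a $C^1$ function of $z$ which takes its largest value for all large $z$, so the minimum exists. We say that $E$ is \emph{$I$-centered} if the minimum is attained at $z=0$. In that case, differentiation in $z$ gives
\begin{equation}\label{center}
\int_{E\cap\{u\in I\}}\zeta\,d\nu=0\,.
\end{equation}
The function $|\phi_{I_\eps}|$ is comparable to $\min\{|y|,\eps\}$. Thus every $I_\eps$-centered set satisfies
\begin{equation}\label{Gamma}
\Pi h_\eps=0\,,\qquad c\,(W_\eps+\eps m_\eps)\leq\Gamma_{I_\eps}(E)\leq C(W_\eps+\eps m_\eps)\,.
\end{equation}

\begin{lemma}\label{path}
If $E$ is admissible and $0<\eta<\Gamma_I(E)$, there is an admissible $E'$ with $\Gamma_I(E')=\eta$ and $D(E')\leq D(E)$.
\end{lemma}

\begin{proof}
Let $P$ be a half-space, and let $\widehat E$ be the reflection of $E$ across $\partial P$. The polarization of $E$ is $E^P=((E\cup\widehat E)\cap P)\cup(E\cap\widehat E)$. We use two known facts. First, $E^P$ is admissible and $\F(E^P)\geq\F(E)$, see \cite{BS}. Second, some sequence of iterated polarizations of $E$ converges to $B$ in $L^1$, see \cite{BS,VS}.

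If $P_s=\{x\cdot\zeta<s\}$, then $s\mapsto E^{P_s}$ is continuous in $L^1$, and $E^{P_s}=E$ for large $s$. So each iterated polarization is joined to $E$ by a continuous path of admissible sets with deficit at most $D(E)$. Since $\Gamma_I$ is continuous in $L^1$ and vanishes at $B$, it takes the value $\eta$ along one of these paths.
\end{proof}

\subsection{The estimate in a thin shell}

\begin{lemma}\label{shell}
There is an absolute constant $C_1\geq1$ such that, for every bounded $E$ and $0<\eps\leq1/2$,
\[
J_{I_\eps}(E)-\int_{A\cap S_\eps}|u-u^q|\,d\nu\geq q(1-q)\big(M_\eps-\|\Pi h_\eps\|^2\big)-(1-q^2)\,\bar h_\eps^{\,2}\,,
\]
where $M_\eps=M_\eps(E)=\int_{A\cap S_\eps}(|y|-C_1y^2)\,d\nu$.
\end{lemma}

\begin{proof}
Let $0<\rho\leq\eps$. A subset of $(0,\infty)$ of length $l$ has first moment at least $l^2/2$. Therefore
\begin{equation}\label{bath}
\|h_\rho\|^2\leq2W_\rho\,,\qquad\|h_\eps-h_\rho\|^2\leq2(W_\eps-W_\rho)\,.
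\end{equation}
Let $k(t)$ be a bounded kernel satisfying \eqref{mono}, and define $J^k_\rho$ like $J_{I_\rho}(E)$, with $k$ in place of $k_\xi$. Inserting $\chi_E=\chi_B+(\chi_E-\chi_B)$ and using the symmetry of $k$, we find
\[
J^k_\rho=\ell_0(k)W_\rho-\frac12\iint k\,h_\rho(\zeta)h_\rho(\zeta')\,d\zeta\,d\zeta'\,.
\]
The double integral is at most $\ell_2(k)\|h_\rho\|^2+Q_k(h_\rho)$, where
\[
Q_k(h)=\mu_2(k)\,\bar h^2+\big(\mu_2(k)-\mu_1(k)\big)\|\Pi h\|^2\,.
\]
This quadratic form satisfies $0\leq Q_k(h)\leq\mu_2(k)\|h\|^2$. By \eqref{bath}, it follows that $Q_k(h_\rho)\leq2Q_k(h_\eps)+4\mu_2(k)(W_\eps-W_\rho)$, and then
\begin{equation}\label{frozen}
J^k_\rho\geq\mu_2(k)W_\eps-Q_k(h_\eps)-3\mu_2(k)(W_\eps-W_\rho)\,.
\end{equation}

We now bound the true kernel from below by a superposition of such kernels. If $|y|,|y'|\leq\rho$, then $|\log(r/r')|\leq8\rho/N\leq 2$, and so $\xi\leq\xi(\rho):=(10\rho/N)^2$. Put $k^\rho=-\frac d{d\rho}k_{\xi(\rho)}$; this kernel satisfies \eqref{mono}. For $x,x'\in S_\eps$,
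\[
k_\xi\geq k_{\xi(\max\{|y|,|y'|\})}=k_{\xi(\eps)}+\int_0^\eps\chi_{S_\rho}(x)\chi_{S_\rho}(x')\,k^\rho\,d\rho\,.
\]
We apply \eqref{frozen} to each term. Its right hand side is linear in $k$, and $k_{\xi(\eps)}+\int_0^\eps k^\rho\,d\rho=k_0$. Hence
\[
J_{I_\eps}(E)\geq\mu_2(k_0)W_\eps-Q_{k_0}(h_\eps)-3\int_{A\cap S_\eps}|y|\,\mu_2\big(k_0-k_{\xi(|y|)}\big)\,d\nu\,.
\]
We conclude by Lemma~\ref{kernel}(a), since $|u-u^q|\leq(1-q)|y|+2q(1-q)y^2$ in $S_\eps$.
\end{proof}

\subsection{The estimates outside the shell}

\begin{lemma}\label{outer}
Let $E$ be admissible, $0<\rho\leq1/2$, $U=1+\rho$ and $G=E\cap\{u>U\}$. Then
\[
J_{(U,\infty)}(E)-\int_G(u-u^q)\,d\nu\geq a\int_G\Big(\frac q2\Big(1-\frac Uu\Big)-2\rho-3\sqrt{m(G)}\Big)\,dm\,.
\]
\end{lemma}

\begin{proof}
Let $G'$ be the image of $G$ under $(u,\zeta)\mapsto(u-U,\zeta)$. This map preserves $\nu$ and the order of the radii, decreases $m$, and increases $|\log(u/u')|$. By \eqref{rieszJ},
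\[
J_{(U,\infty)}(E)\geq J(G')\geq\int_G\big(u-U-m(G)^a(u-U)^q\big)\,d\nu\,.
\]
Put $v=1-U/u$. After subtracting $u-u^q$, the integrand becomes
\[
u^q\big(1-(1-v)^q-m(G)^av^q\big)-(U-U^q)\,.
\]
We use $1-(1-v)^q\geq qv$, the bound $U-U^q\leq2(1-q)\rho$, and \eqref{young} with $K=1$. The integrand is then at least $(1-q)u^q\big(qv/2-2\rho-3\sqrt{m(G)}\big)$. Finally, $(1-q)u^q\,d\nu=a\,dm$.
\end{proof}

\begin{lemma}\label{inner}
For every $\eta>0$ there is $\delta_\eta>0$, depending only on $\eta$, with the following property. Let $a\leq2/3$, $0<\rho\leq1/2$, $U=1-\rho$ and $H=\{u<U\}\setminus E$. If $m(H)\leq\delta_\eta$, then
\[
J_{(0,U)}(E)-\int_H(u^q-u)\,d\nu\geq a\int_H\Big(\frac{U-u}5-2\rho-\eta\Big)\,dm\,.
\]
\end{lemma}

\begin{proof}
We have $U^{1-q}-u^{1-q}\geq(1-q)(U-u)$ for $u<U$, and $1-U^{1-q}\leq2(1-q)\rho$. So it is enough to prove that
\[
J_{(0,U)}(E)\geq\frac65\int_H(U^{1-q}u^q-u)\,d\nu-\eta a\,m(H)\,.
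\]
By scaling, it suffices to prove this for $U=1$. Write $J_1=J_{(0,1)}(E)$, and fix
\[
u_*=e^{-30}\,,\qquad K=48u_*^{-4}\,,\qquad a_0=1/(2K)\,.
\]
If $a\geq a_0$, we use \eqref{inside} and $p\geq6/5$ to get
\[
J_1=\int_H\int_u^1\Lambda(u,u')\,du'\,d\nu-\frac12\F(H)\geq\frac65\int_H(u^q-u)\,d\nu-m(H)^{1+a_0}\,.
\]
This is enough when $m(H)^{a_0}\leq\eta a_0$.

Suppose now that $a<a_0$, so that $K(1-q)\leq1$ and $p\geq15/8$. We combine two lower bounds for $J_1$. Let $f(u)=\int\chi_H\,d\zeta$. For $x,x'\in B$ we have $\chi_E(x')\chi_H(x)\geq\chi_H(x)-\chi_H(x')$. Hence, by Lemma~\ref{kernel}(b),
\begin{align*}
J_1&\geq\iint_{u<u'<1/2}\Lambda(u,u')\big(f(u)-f(u')\big)_+\,du\,du'\\
&\geq(1-q^2)\iint_{u<u'<1/2}\Big(\frac u{u'}\Big)^q\big(f(u)-f(u')\big)\,du\,du'\\
&=\int_{H\cap\{u<1/2\}}\big(p(2^{q-1}u^q-u)-(1-q)u\big)\,d\nu\\
&\geq\int_{H\cap\{u<1/2\}}\big(p(u^q-u)-3(1-q)u^q\big)\,d\nu\,.
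\end{align*}
Now $\frac34p-\frac65\geq\frac15$, and $u^q-u\geq15(1-q)u^q$ for $u\leq u_*$. Also $u^q-u\leq(1-q)(1-u)$ for $u<1$. Setting $H'=H\cap\{u>u_*\}$, we deduce
\begin{equation}\label{in1}
\frac34J_1\geq\frac65\int_H(u^q-u)\,d\nu-6(1-q)\int_{H'}(1-u)\,d\nu\,.
\end{equation}

For the second bound, let $H''$ be the image of $H'$ under $(u,\zeta)\mapsto(\Theta(u),\zeta)$, where $\Theta(u)=u_*^2(1/u-1)$. On $(u_*,1)$ the map $\Theta$ is decreasing and increases $|\log(u/u')|$. It also satisfies $u_*^2\leq|\Theta'|\leq1$ and $u_*^2(1-u)\leq\Theta(u)\leq u$. Since the order of the radii is reversed, every pair counted in $J(H'')$ is the image of a pair counted in $J_1$. Thus $J_1\geq J(H'')$. Moreover $m(H'')\leq m(H)$ and $\nu(H'')\leq m(H)/u_*$. By \eqref{rieszJ} and \eqref{young},
\begin{equation}\label{in2}
J_1\geq\frac{K(1-q)}2\,u_*^4\int_{H'}(1-u)\,d\nu-(1-q)\frac{e^K}{u_*}\,m(H)^{3/2}\,.
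\end{equation}
When we add one quarter of \eqref{in2} to \eqref{in1}, the integrals over $H'$ cancel. This proves the claim for $m(H)$ small enough.
\end{proof}

\subsection{Matching the estimates}

Put $\eps_1=1/(16C_1)$. Let $E$ be admissible and $I_\eps$-centered, with $\eps\leq\eps_1$. Following Christ \cite{C}, we remove the part of $A$ outside the shell without changing the volume. Since $m(E\setminus B)=m(B\setminus E)$, there are sets $G\subseteq E\setminus B$ and $H\subseteq B\setminus E$ with
\[
A\setminus S_\eps\subseteq G\cup H\,,\qquad m(G)=m(H)\leq m_\eps\,.
\]
Let $E_0=(E\setminus G)\cup H$, $g_0=\chi_{E_0}-\chi_B$ and $g_1=\chi_G-\chi_H$.

\begin{lemma}\label{split}
In this situation, setting $\mathcal R=2\I(g_0,g_1)+\F(g_1)$, we have
\[
D(E)\geq2q(1-q)\big(M_\eps-CW_\eps^2-Cm_\eps^{3/2}\big)+2L_\eps-\mathcal R\,,
\]
where $C$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
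By \eqref{expand}, $D(E)=D(E_0)+2L(G\cup H)-\mathcal R$. By \eqref{wlow},
\[
L(G\cup H)\geq L_\eps+q(1-q)\big(M_\eps(E)-M_\eps(E_0)\big)\,.
\]
Let $h$ be the function $h_\eps$ associated with $E_0$. Since $m(E_0)=1$ and $E_0\Delta B\subseteq S_\eps$, we have $|\bar h|=|\int g_0(1-u^q)\,d\nu|\leq2qW_\eps$. Moreover $\Pi h=\Pi(h-h_\eps)$, so $\|\Pi h\|^2\leq Cm_\eps^{3/2}$ by \eqref{proj}. It remains to apply \eqref{DJ} and Lemma~\ref{shell} to $E_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
The constant $\eps<\eps_1$ is fixed in Step~1, and $\delta_0>0$ is then taken small enough in terms of $\eps$. In Steps 1--4 we assume that $E$ is $I_\eps$-centered and that $\Gamma_{I_\eps}(E)\leq\delta_0$. By \eqref{Gamma}, $W_\eps$ and $m_\eps$ are then as small as we wish. We first show that
\begin{equation}\label{goal}
D(E)\geq2q(1-q)\big(M_\eps-CW_\eps^{3/2}\big)+ca\,(bm_\eps+L_\eps)\,.
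\end{equation}

\emph{Step 1. The case $a\leq2/3$, without the term $L_\eps$.} Here $q\geq1/5$. Let
\[
T=\int_{A\setminus S_\eps}\min\{|y|,1\}\,dm\,.
\]
Since $\int_\eps^{\eps_1}m_\rho\,d\rho\leq T$, there is $\rho\in[\eps,\eps_1]$ with $\rho m_\rho\leq T/\log(\eps_1/\eps)$. In \eqref{DJ} we use
\[
J\geq J_{(0,1-\rho)}+J_{I_\rho}+J_{(1+\rho,\infty)}\,.
\]
By Lemma~\ref{outer} and Lemma~\ref{inner} with $\eta=\eps$, the first and the last layer together contribute at least $a\int_{A\setminus S_\rho}(c\min\{|y|,1\}-4\rho)\,dm$. To the middle layer we apply Lemma~\ref{shell}, and we observe that
\begin{gather*}
q(1-q)(M_\rho-M_\eps)\geq ca\int_{A\cap S_\rho\setminus S_\eps}|y|\,dm\,,\\
\|\Pi h_\rho\|^2\leq Cm_\eps^{3/2}\,,\qquad|\bar h_\rho|\leq C(W_\eps+m_\eps)\,.
\end{gather*}
These follow, respectively, from $\rho\leq\eps_1$, from \eqref{proj} and $\Pi h_\eps=0$, and from $\int(\chi_E-\chi_B)u^q\,d\nu=0$. Altogether,
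\[
\tfrac12D(E)\geq q(1-q)M_\eps+a\big(c_1T-4\rho m_\rho-CW_\eps^2-Cm_\eps^{3/2}\big)\,,
\]
where $c_1$ and $C$ do not depend on $\eps$. We fix $\eps=\eps_1e^{-8/c_1}$; for the rest of this proof, constants may depend on this number. Since $T\geq\eps m_\eps$, we obtain
\begin{equation}\label{step1}
D(E)\geq2q(1-q)\big(M_\eps-CW_\eps^2\big)+ca\,m_\eps\,.
\end{equation}

\emph{Step 2. The case $a\leq2/3$, conclusion.} The potential $V$ of $S_\eps$ is given by $pu^qV=\int_{I_\eps}\Lambda(u,u')\,du'$. Write $\Lambda=\Lambda_0(|\log(u/u')|)$. Then $\Lambda_0$ is decreasing and $\int_0^\infty\Lambda_0(s)e^{-s}\,ds=1$, so $V\leq C$ where $u\geq1/2$. If $u<1/2$ and $u'\in I_\eps$, then
\[
\Lambda(u,u')\leq4\int_{1/2}^{3/4}\Lambda(u,v)\,dv\leq4pu^q\psi\,,
\]
so $V\leq8\eps\psi$ there. Hence
\[
\mathcal R\leq2\int_{G\cup H}V\,dm+\F(G)+\F(H)\leq Cm_\eps+L_\eps\,.
\]
Lemma~\ref{split} now gives $D(E)\geq2q(1-q)(M_\eps-CW_\eps^2)+L_\eps-Cm_\eps$. We take a convex combination of this inequality, with weight a small multiple of $a$, and of \eqref{step1}. This gives \eqref{goal}.

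\emph{Step 3. The case $a\geq2/3$.} By \eqref{wlow} and \eqref{wup}, we have $bm_\eps\leq CL_\eps$ and $L(G)\leq CL_\eps$. Since $D(E_0)\geq0$, \eqref{expand} gives $\F(g_0)\leq2L(E_0\Delta B)\leq CbW_\eps$. As $g_1=\widetilde G-\widetilde H$, estimates \eqref{tilde} and \eqref{tilde2} yield
\[
\F(g_1)\leq Cbm_\eps^{4/3}+Cm_\eps L_\eps\leq Cm_\eps^{1/3}L_\eps\,.
\]
By the inequalities of Cauchy--Schwarz and Young,
\[
2|\I(g_0,g_1)|\leq C(bW_\eps)^{1/2}m_\eps^{1/6}L_\eps^{1/2}\leq Cb^{1/3}W_\eps^{1/2}L_\eps^{2/3}\leq\tfrac12L_\eps+CbW_\eps^{3/2}\,.
\]
Since $m_\eps$ is small, \eqref{goal} follows from Lemma~\ref{split}.

\emph{Step 4. Proof of \eqref{keyest}.} The region $|y|<\sqrt{W_\eps/2}$ contributes at most $W_\eps/2$ to $W_\eps$. Therefore
\[
W_\eps^{3/2}\leq3\int_{A\cap S_\eps}|y|\min\big\{|y|,\sqrt{W_\eps}\big\}\,d\nu\,.
\]
Since $C_1\eps\leq1/16$ and $W_\eps$ is small, we get, for an absolute constant $C'$,
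\[
M_\eps-CW_\eps^{3/2}\geq\int_{A\cap S_\eps}|y|\big(1-\min\{C'|y|,\tfrac12\}\big)\,d\nu\geq\int_{A\cap S_\eps}\frac{|y|}{1+2C'|y|}\,d\nu\,.
\]
Now \eqref{keyest} follows from \eqref{goal} and \eqref{conv}.

\emph{Step 5. General sets.} By \eqref{keyest} and \eqref{Gamma}, we have $D(E)\geq c\,ab\,\Gamma_{I_\eps}(E)$ whenever $\Gamma_{I_\eps}(E)\leq\delta_0$. If $\Gamma_{I_\eps}(E)>\delta_0$, Lemma~\ref{path} with $\eta=\delta_0$ then gives $D(E)\geq c\,\delta_0ab$.
\end{proof}

\section{Conclusion}

We now deduce the two theorems from Proposition~\ref{key}. Put
\[
\LL(E)=\inf_zL\big((E-z)\Delta B\big)=1-\sup_z\I(E,B_z)\leq1\,.
\]
By \eqref{expand}, $D=2\LL-\beta^2$. Hence, for $0\leq s<2$,
\begin{equation}\label{equiv}
D(E)\geq s\,\LL(E)\quad\Longleftrightarrow\quad D(E)\geq\frac s{2-s}\,\beta(E)^2\,.
\end{equation}
For $\alpha>1$ we have $0<\theta<2$, and $s=\theta$ corresponds to $\gamma_*$. We need two more lemmas. The first one is the reason for Theorem~\ref{B}(ii): when $\alpha$ is close to $1$, $|\psi'|$ has a sharp cusp at $r=1$, which absorbs the denominator in \eqref{keyest}.

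\begin{lemma}\label{cusp}
Let $\eps$ and $C_2$ be as in Proposition~\ref{key}. There is an absolute constant $\alpha_1\in(1,3/2]$ such that, for $1<\alpha\leq\alpha_1$,
\[
\theta w\leq\frac{a\lambda\,|r-1|}{1+C_2N|r-1|}\qquad\text{in }S_\eps\,.
\]
\end{lemma}

\begin{proof}
Let $s=N|r-1|$, which is at most $1$ in $S_\eps$, and let $R=\theta|\psi'(r)|/(a\lambda)$. By integration, it is enough to prove $R\leq(1+C_2s)^{-2}$. Since $1+\lambda/2\geq N/2\geq1$ and $r\leq2$, formula \eqref{psi'} and Bernoulli's inequality give
\[
R\leq(1+Cs)\,\EE\bigg[\Big(1+\frac{s^2}{16NX}\Big)^{-1}\bigg]\,.
\]
The variable $X$ is stochastically smaller than a ${\rm Beta}(\frac14,\frac{N+1}2)$ variable, whose density at $v\in(0,1/N)$ is at least $cN^{1/4}v^{-3/4}$. So $\PP(NX\leq s^2)\geq c\sqrt s$, and $R\leq(1+Cs)(1-c\sqrt s)$. This proves the claim for $s\leq s_0$, with $s_0>0$ absolute. For $s_0\leq s\leq1$ we use $\EE[NX]\leq\alpha-1$. It gives $R\leq C(\alpha-1)/s_0^2$, which is enough if $\alpha_1$ is close to $1$.
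\end{proof}

The second lemma is needed only to keep $c_0$ uniform as $\alpha/N\to1$.

\begin{lemma}\label{far}
Every admissible set satisfies $\LL(E)\leq C\big(D(E)+b\big)$.
\end{lemma}

\begin{proof}
\emph{Step 1. A rough bound.} Let $\varphi(x)=a(1+|x|)^{-\lambda}$. Since $c_*\geq a$, we have $\varphi(x)\leq\psi(|x|)$, and $c_*|x|^{-\lambda}-\varphi(x)$ is positive and radially decreasing. We average $\I(E,B_z)$ over $z\in E$ and apply the Riesz inequality to this last kernel. We find
\begin{align*}
1-\LL(E)&\geq\iint_{E\times E}\varphi(x-z)\,dm\,dm\\
&\geq\iint_{B\times B}\varphi(x-z)\,dm\,dm-D(E)\geq a3^{-\lambda}-D(E)\,.
\end{align*}
Thus $\LL(E)\leq D(E)+2\lambda$. Set $\tau=288(\lambda+2)$. Since also $\LL\leq1$, we have
\begin{equation}\label{rough}
\LL(E)\leq D(E)+C\lambda/\tau\,.
\end{equation}
This proves the lemma if $\tau>N/4$. From now on $\tau\leq N/4$; in particular $a\geq2/3$ and $\alpha\geq2$.

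\emph{Step 2. Reduction.} Let $I=(1,e^{\sigma/\tau})$. Then $\phi_I$ vanishes in $B$, and outside $B$ it is comparable to $\frac\sigma\tau\min\{\tau\log r,1\}$. There we also have $pw\geq1-r^{-\lambda/2}$. Hence $\LL\geq c\,\lambda\Gamma_I/\sigma$.

It is enough to prove the lemma when $\Gamma_I(E)\leq\eta\sigma/\tau$, for a small absolute constant $\eta$. Indeed, for any other $E$, Lemma~\ref{path} then provides a set $E'$ with $c\eta\lambda/\tau\leq\LL(E')\leq C(D(E)+b)$, and \eqref{rough} concludes.

So let $E$ be $I$-centered, with $\Gamma_I(E)\leq\eta\sigma/\tau$. Put
\[
F=E\cap\{r<e^{1/\tau}\}\,,\qquad G=E\setminus F\,,\qquad s=m(F)\,,\qquad Z=\int_{F\setminus B}\log r\,dm\leq\frac1\tau\,.
\]
Then $m(G)\leq C\eta$, and we may assume $s\geq1/2$.

\emph{Step 3. The energy of $F$.} Let $h(\zeta)=\int_0^\infty\chi_F\,du$, and let $h^{(j)}$ be its component of degree $j$. Since $k_\xi\leq k_0$, we have $\F(F)\leq\sum_j\ell_j(k_0)\|h^{(j)}\|^2$. By \eqref{center}, $\|h^{(1)}\|\leq1$. By Lemma~\ref{kernel}, $\ell_1(k_0)\leq2b$ and $\ell_0(k_0)\leq1+b$.

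Let $n=N-1$. For $0<v<n$, the eigenvalues of the kernel $|\zeta-\zeta'|^{-v}$ are known to satisfy
\[
\frac{\ell_j}{\ell_0}=\pi_j(v):=\prod_{i=0}^{j-1}\frac{v+2i}{2n-v+2i}\,,
\]
see for instance \cite[Section~3]{FP}. Lieb's sharp Hardy--Littlewood--Sobolev inequality on $\S^n$ \cite{L} states that
\[
\sum_j\pi_j(\tau)\|h^{(j)}\|^2\leq\|h\|_{L^P}^2\,,\qquad P=\frac{2n}{2n-\tau}\,.
\]
For $j\geq2$ we have $\pi_j(\lambda)/\pi_j(\tau)\leq\frac{\lambda(\lambda+2)}{\tau(\tau+2)}\leq\frac\lambda{288\tau}$. Therefore
\begin{equation}\label{FF}
\F(F)\leq(1+b)\bar h^2+2b+\frac\lambda{144\tau}\big(\|h\|_{L^P}^2-\bar h^2\big)\,.
\end{equation}
Now $p\bar h=\int_Fr^{-\lambda/2}\,dm$ and $\int_B(r^{-\lambda/2}-1)\,dm=q$. So $s-\lambda Z/2\leq p\bar h\leq s-\lambda Z/4+q$, whence
\[
s^2-\lambda Z-Cb\leq\bar h^2\leq s^2-\lambda Z/8+Cb\,.
\]
Next, $h^P\leq P\int_0^\infty\chi_Fu^{P-1}\,du$ and $p\leq P\leq1+\tau/N$. Hence
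\[
\|h\|_{L^P}^P\leq P\int_Fr^{\sigma(P-p)}\,dm\leq(1+\tau/N)(s+2\tau Z)\,,
\]
and so $\|h\|_{L^P}^2\leq s^2+8\tau Z+C\tau/N$. Inserting these bounds in \eqref{FF} gives
\[
\F(F)\leq s^2-\lambda Z/16+Cb\,.
\]

\emph{Step 4. End of the proof.} By \eqref{psi'}, $L(F\setminus B)\leq C\lambda Z$. So \eqref{tilde} and \eqref{tilde2} give, for an absolute constant $c_3\in(0,1)$,
\[
\F(\widetilde F)\leq(2-c_3)L(A)+Cb\,,\qquad\F(\widetilde G)\leq b+C\eta L(A)\,.
\]
Since $\chi_E-\chi_B=\widetilde F+\widetilde G$, for $\eta$ small enough we get
\[
\F(\chi_E-\chi_B)\leq\Big(1+\frac{c_3}4\Big)\F(\widetilde F)+\Big(1+\frac4{c_3}\Big)\F(\widetilde G)\leq\Big(2-\frac{c_3}4\Big)L(A)+Cb\,.
\]
By \eqref{expand}, $D(E)\geq c_3L(A)/4-Cb$, which proves the lemma.
\end{proof}

The sharpness of the constants is tested on the ellipsoids $E_t=e^{t\Sigma}B$, where $\Sigma\neq0$ is a symmetric matrix with zero trace. Their radial function is $1+t\,\zeta\cdot\Sigma\zeta+O(t^2)$. If $x,x'$ are independent and uniform in $B$, then both $x$ and $x-x'$ have rotation invariant laws. A linear change of variables therefore gives $\F(E_t)=\int|e^{t\Sigma}\zeta|^{-\lambda}\,d\zeta=a\int_{E_t}r^{-\lambda}\,dm$. Hence, as $t\to0$,
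\begin{equation}\label{ell}
D(E_t)=a\int_{E_t\Delta B}|r^{-\lambda}-1|\,dm=\big(a\lambda+o(1)\big)\int_{E_t\Delta B}|r-1|\,dm\,.
\end{equation}
By the Brunn--Minkowski inequality, among the balls of a given radius, the one centered at $0$ has the largest intersection with $E_t$. The weights in \eqref{estA} and in the definition of $\LL$ have the form $|f(r)-f(1)|$ with $f$ monotone. So, for $E=E_t$, both infima are attained at $z=0$.

\begin{proof}[Proof of Theorem~\ref{A}]
In our normalization, \eqref{estA} asks that, after a translation,
\[
D(E)\geq a\lambda\int_A\frac{|r-1|}{1+C_0N|r-1|}\,dm\,.
\]
The right hand side is at most $2ab/C_0$, and $A\setminus S_\eps$ contributes at most $ab\,m_\eps/C_0$ to it. So the inequality holds in both cases of Proposition~\ref{key} if $C_0=\max\{C_2,2/c_2\}$. The constant is optimal by \eqref{ell}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
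We use \eqref{equiv} throughout. By \eqref{ell} and Lemma~\ref{kernel}(c), the ratio $D(E_t)/\LL(E_t)$ tends to $0$ if $\alpha\leq1$, and to $\theta$ if $\alpha>1$. This proves (i). It also shows that $\gamma$ and the lower limit in (iii) are at most $\gamma_*$. If $E$ is a union of many small, distant balls, then $\F(E)$ and $\I(E,B_z)\leq\sqrt{\F(E)}$ are arbitrarily small. Hence $\gamma\leq1$.

\emph{Proof of (ii).} Let $\alpha_0=\min\{\alpha_1,1+c_2/16\}$. For $1<\alpha\leq\alpha_0$ we have $\theta\leq c_2/(4N)\leq c_2ab$. In the first case of Proposition~\ref{key}, $D(E)\geq\theta\geq\theta\LL(E)$. In the second case, \eqref{keyest} and Lemma~\ref{cusp} give
\[
D(E)\geq\theta L(A\cap S_\eps)+\theta L(A\setminus S_\eps)\geq\theta\LL(E)\,.
\]

\emph{Proof of (iii).} Since $\min\{1,\gamma_*\}\leq\theta$, the lower bound for $\gamma$ follows once we show that $D\geq c\,\theta\LL$. Note that $\theta\leq4a$. In the first case of Proposition~\ref{key}, Lemma~\ref{far} gives $a\LL\leq C(D+ab)\leq CD$. In the second case we use \eqref{keyest}, \eqref{conv} and \eqref{wup}.

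For the lower limit, fix $N$, $\alpha$ and an arbitrary $\eps\leq\eps_1$, and consider $I_\eps$-centered sets with $\delta(E)\to0$. Then $\Gamma_{I_\eps}(E)\to0$, so $W_\eps$, $m_\eps$ and $m(A)$ tend to $0$. The potential of $A$ is at most $\psi(0)m(A)^a$. Hence, in Lemma~\ref{split}, $\mathcal R=o(m_\eps)$, while $m_\eps=O(L_\eps)$ by \eqref{wlow}. Moreover $M_\eps\geq W_\eps/2$, and by \eqref{conv} and \eqref{psi'},
\[
2q(1-q)M_\eps\geq(1-C\eps)\,\theta L(A\cap S_\eps)\,.
\]
Since $\theta<2$, Lemma~\ref{split} gives $D(E)\geq(1-C\eps-o(1))\,\theta\LL(E)$. We conclude by letting $\eps\to0$.

\emph{Proof of (iv).} Let $\alpha>2$, so that $N\geq3$. Then $\EE[X^{-s}]<\infty$ for some $s\in(1/2,1)$, so the expectation in \eqref{psi'} is $1-o(|r-1|)$ as $r\to1$. Therefore
\[
f(r):=\theta\big(\psi(1)-\psi(r)\big)-a(1-r^{-\lambda})=\frac{a\lambda(\lambda+2)}4(r-1)^2+o\big((r-1)^2\big)\,.
\]
By the first equality in \eqref{ell},
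\[
\theta\LL(E_t)-D(E_t)=\int(\chi_{E_t}-\chi_B)f\,dm=\frac{\alpha\lambda(\lambda+2)}{12}\,t^3\int(\zeta\cdot\Sigma\zeta)^3\,d\zeta+o(t^3)\,.
\]
The last integral is a positive multiple of ${\rm tr}\,\Sigma^3$. With $\Sigma={\rm diag}(2,-1,-1,0,\dots,0)$ and $t>0$ small we get $D(E_t)<\theta\LL(E_t)$, that is, $\gamma<\gamma_*$.

Finally, let $N=3$ and $\alpha=2$, so that $\theta=4/5$ and $c_*=5/6$. Let $E$ consist of two balls of volume $\omega_3/2$ whose centers are at distance $5$. By Newton's theorem, $D(E)=1-2^{-2/3}-\frac1{12}<0.287$. Let $g(s)$ be the interaction of one of these balls with a unit ball, when the centers are at distance $s$. Then $g$ is decreasing, and
\[
g(s)\leq\frac5{12s}\quad\text{for }s>0\,,\qquad g(s)=\frac{5-2^{-2/3}}8-\frac{5s^2}{24}\quad\text{for }s\leq0.2\,.
\]
Treating the intervals $[0,0.2]$, $[0.2,0.8]$ and $[0.8,2.5]$ separately, we find $g(s)+g(5-s)<0.638$ on $[0,2.5]$. Hence $\LL(E)>0.362$, and $\theta\LL(E)>0.289>D(E)$.
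\end{proof}

\begin{remark}
For $\alpha>1$ we have $w\leq C(N,\alpha)\min\{|r-1|,1\}$, and $D\leq2\LL$. So \eqref{estA} can be reversed, up to a constant depending on $N$ and $\alpha$: for every set of volume $\omega_N$, the deficit is equivalent to the weighted asymmetry. Moreover, for $\alpha=N/2$, two distant equal balls show that the factor $C_0N$ in \eqref{estA} cannot be replaced by any quantity that is $o(N)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BE} G.~Bianchi, H.~Egnell, A note on the Sobolev inequality, J. Funct. Anal. {\bf 100} (1991), 18--24.

\bibitem{BS} F.~Brock, A.~Yu.~Solynin, An approach to symmetrization via polarization, Trans. Amer. Math. Soc. {\bf 352} (2000), 1759--1796.

\bibitem{BC} A.~Burchard, G.~R.~Chambers, Geometric stability of the Coulomb energy, Calc. Var. Partial Differential Equations {\bf 54} (2015), 3241--3250.

\bibitem{BC2} A.~Burchard, G.~R.~Chambers, A stability result for Riesz potentials in higher dimensions, arXiv:2007.11664.

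\bibitem{C} M.~Christ, A sharpened Riesz--Sobolev inequality, arXiv:1706.02007.

\bibitem{CMR} E.~Cinti, E.~M.~Merlino, B.~Ruffini, A strong quantitative form of the fractional isoperimetric inequality, arXiv:2511.14885.

\bibitem{DEFFL} J.~Dolbeault, M.~J.~Esteban, A.~Figalli, R.~L.~Frank, M.~Loss, Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence, Camb. J. Math. {\bf 13} (2025).

\bibitem{FL} R.~L.~Frank, E.~H.~Lieb, Proof of spherical flocking based on quantitative rearrangement inequalities, arXiv:1909.04595.

\bibitem{F} B.~Fuglede, Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$, Trans. Amer. Math. Soc. {\bf 314} (1989), 619--638.

\bibitem{FJ} N.~Fusco, V.~Julin, A strong form of the quantitative isoperimetric inequality, Calc. Var. Partial Differential Equations {\bf 50} (2014), 925--937.

\bibitem{FP} N.~Fusco, A.~Pratelli, Sharp stability for the Riesz potential, arXiv:1909.11441.

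\bibitem{K} T.~K\"onig, On the sharp constant in the Bianchi--Egnell stability inequality, Bull. Lond. Math. Soc. {\bf 55} (2023), 2070--2075.

\bibitem{L} E.~H.~Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, Ann. of Math. {\bf 118} (1983), 349--374.

\bibitem{LL} E.~H.~Lieb, M.~Loss, \emph{Analysis}, second edition, American Mathematical Society, 2001.

\bibitem{VS} J.~Van Schaftingen, Universal approximation of symmetrizations by polarizations, Proc. Amer. Math. Soc. {\bf 134} (2006), 177--186.

\bibitem{YY} X.~Yan, Y.~Yao, Sharp stability for the interaction energy, arXiv:2008.07502.

\end{thebibliography}

\end{document}
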